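\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\T}{\mathbb T}
\newcommand{\ve}{\varepsilon}
\newcommand{\nh}{\nabla_h}
\newcommand{\Ah}{\mathcal A_h}
\newcommand{\Dt}{D_\tau}
\newcommand{\Be}{\mathfrak B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Second-order convergence of original energy dissipative schemes for chemotaxis without mesh ratio or separation conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding, Wang and Zhou constructed a positive, original energy dissipative scheme for the Patlak--Keller--Segel system. They proved second-order convergence in $\ell^2$ when the time step $\tau$ is comparable to the mesh size $h$, the density is separated from zero, and the relaxation time $\theta>0$ is fixed. This paper examines all three conditions. For their scheme we prove an $O(\tau^2+h^2)$ bound in discrete $H^2$, and hence in the maximum norm, with no relation between $\tau$ and $h$. The bound covers three mobilities, and a change of the stabilization coefficient makes it uniform down to $\theta=0$. We then show that separation cannot be dropped for that scheme: for an analytic initial density with a zero, the $\ell^2$ error is at least $c\tau^{5/4}$. Finally, for the classical mobility, we construct a decoupled exponential scheme that needs none of the three conditions. It preserves mass, positivity and dissipation of the original energy for every step size, and its $O(\tau^2+h^2)$ error bound does not depend on $\tau/h$, on $\theta$, or on a lower bound for the density.
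\end{abstract}

\section{Introduction}
The Patlak--Keller--Segel (PKS) system \cite{Patlak,KS} couples a density $\rho$ of organisms to the concentration $\phi$ of an attracting chemical:
\begin{equation}\label{PKS}
\left\{\begin{aligned}
\partial_t\rho&=\gamma\Delta\rho-\chi\nabla\cdot(\eta(\rho)\nabla\phi),\\
\theta\partial_t\phi&=\mu\Delta\phi-\alpha\phi+\chi\rho,
\end{aligned}\right.
\qquad \nabla\rho\cdot\mathbf n=\nabla\phi\cdot\mathbf n=0\ \text{ on }\partial\Omega .
\end{equation}
The constants $\gamma,\chi,\mu,\alpha$ are positive, $\theta\ge0$, and $\eta$ is a mobility. Solutions conserve mass, remain nonnegative, and dissipate a free energy.

Retaining these properties is well understood at first order in time \cite{ABPP,ShenXu}, and the limit $\theta\to0$ is treated in \cite{LWZ}. Higher order is harder. The auxiliary variable schemes of \cite{HuangShen} dissipate a modified energy. Ding, Wang and Zhou \cite{DWZ} obtained a second-order scheme that is uniquely solvable, positive and dissipative for the original energy. Their main result \cite[Theorem 5.1]{DWZ} bounds the error of $\rho$ in $\ell^\infty(\ell^2)$, and that of $\phi$ in $\ell^\infty(H^1_h)$, by $C(\tau^2+h^2)$. It is proved for $\eta(\rho)=\rho$ under the conditions
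\begin{equation}\label{old}
\lambda_1h\le\tau\le\lambda_2h,\qquad \rho\ge\ve^*>0,\qquad \theta>0\text{ fixed}.
\end{equation}

The first condition comes from a technique that combines asymptotic expansions with rough and refined estimates. It also appears in \cite{LWWYZ,DongWZ}, and it is remarked in \cite{DongWZ} that longer expansions would widen the range to $h^{3/2}\lesssim\tau\lesssim h^{2/3}$. The second condition excludes vacuum, and gives no useful constant for the sharply peaked data common in chemotaxis. The third excludes the parabolic--elliptic regime.

Several schemes have appeared since \cite{DWZ}. Chen, Wang and Xie \cite{CWX} analyze time discretizations of order up to five, written in the variable $\ln\rho$ for positive data. Their energy correction is shown to be solvable for small steps. The linear second-order schemes of \cite{XuFu,ZZF1} have no proved energy law, and the dissipative scheme of \cite{ZZF2} is first order in time. For the Poisson--Nernst--Planck equations, the approach of \cite{DWZ} is pursued in \cite{DJX}, and Li and Li \cite{LiLi} give a positive second-order exponential scheme that dissipates a modified energy.

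This work contains three results.
\begin{enumerate}
\item The scheme of \cite{DWZ} converges at second order with no relation between $\tau$ and $h$ (Theorem~\ref{th:I}). The estimate holds in stronger norms, under weaker regularity, and for all three mobilities of \cite{DWZ}. With a new stabilization coefficient it is uniform in $\theta\ge0$.
\item For that scheme the estimate is false without separation, even if $\tau=h$ (Theorem~\ref{th:vac}).
\item For $\eta(\rho)=\rho$, a different scheme has the same structural properties (Theorem~\ref{th:structII}) and converges at second order with all of \eqref{old} removed (Theorem~\ref{th:II}). We know of no earlier scheme for \eqref{PKS} with this combination of properties.
\end{enumerate}

The first result comes from a single energy estimate in discrete $H^2$. The term that obstructs a Crank--Nicolson analysis carries a factor $\tau+h$, and either summand is enough to control it. Playing a time difference against an inverse inequality is an idea from unconditional error analysis such as \cite{LGS}. Working in a ball of mesh-dependent radius follows \cite{LMSS}.

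The new scheme uses the Scharfetter--Gummel flux \cite{SG} and, as in \cite{LiLi}, the exact flow of a drift--diffusion operator with a frozen potential. Rational approximations of this flow cannot be both second order and unconditionally positive \cite{BC}. What is new is the choice of the frozen potential, which yields dissipation of the original energy, and the error analysis.

Section 2 recalls the models and Section 3 defines the two schemes. Their structure is established in Section 4 and their convergence in Section 5. Section 6 gives the counterexample, and Section 7 concludes.

\section{Chemotaxis models}
System \eqref{PKS} is a gradient flow of
\[
F(\rho,\phi)=\int_\Omega\Big[\gamma f(\rho)-\chi\rho\phi+\frac\mu2|\nabla\phi|^2+\frac\alpha2\phi^2\Big]dx,\qquad f''=1/\eta .
\]
As in \cite{ShenXu,DWZ}, three mobilities are considered, each on an admissible interval $\I$:
\begin{itemize}
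\item[(i)] $\eta=\rho$, \ $f=\rho(\ln\rho-1)$, \ $\I=(0,\infty)$;
\item[(ii)] $\eta=\rho/(1+\kappa\rho)$, \ $f=\rho(\ln\rho-1)+\kappa\rho^2/2$, \ $\I=(0,\infty)$, with $\kappa>0$;
\item[(iii)] $\eta=\rho(1-\rho/M)$, \ $f=\rho\ln\rho+(M-\rho)\ln(1-\rho/M)$, \ $\I=(0,M)$.
\end{itemize}
In each case $f''''>0$ on $\I$. Throughout, $\Omega=(0,\ell)^d$ with $d\le3$, and $0\le\theta\le\theta_*$ for a fixed $\theta_*$.

\section{The numerical schemes}
\subsection{Some notations}
We use the cell-centered grid of size $h=\ell/N$. The Neumann condition is imposed by even reflection, so grid functions live on the torus $\T=(\R/2\ell\mathbb Z)^d$. Both schemes commute with the reflections and have unique solutions, so even data give even solutions. We therefore work on $\T$, with $\ip uv=2^{-d}h^d\sum uv$.

On a face, let $u_-$ and $u_+$ be the values in the two adjacent cells, in increasing coordinate order. Put $\nh u=(u_+-u_-)/h$ and $\Ah u=(u_++u_-)/2$. The divergence $\nh\cdot$ is the negative adjoint of $\nh$, and $\Delta_h=\nh\cdot\nh$. Face functions are identified with cell functions by a half-cell shift, one coordinate direction at a time. With $t_n=n\tau$, write
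\[
\delta u^n=u^{n+1}-u^n,\qquad \Dt u^n=\delta u^n/\tau,\qquad \bar u^n=(u^{n+1}+u^n)/2 .
\]
Define
\[
\Lambda=\alpha-\mu\Delta_h,\qquad L=\Lambda+2\theta/\tau,\qquad \ip uv_k=\ip{\Lambda^ku}{v},\qquad \|u\|_k^2=\ip uu_k\quad(k\in\mathbb Z).
\]
The subscript is a Sobolev index: $\|\cdot\|_0$ is the $\ell^2$ norm and $\|\cdot\|_2$ is a discrete $H^2$ norm. The following facts are immediate from the Fourier symbols:
\begin{gather}
\|\nh u\|_k+\|\nh\cdot u\|_k\le C\|u\|_{k+1},\qquad \|\Ah u\|_k\le\|u\|_k,\qquad h\|u\|_{k+1}\le C\|u\|_k,\label{basic}\\
-\mu\ip{\Delta_hu}{u}_k=\|u\|_{k+1}^2-\alpha\|u\|_k^2,\qquad \|L^{-1}u\|_{k+2}\le\|u\|_k,\qquad \tfrac{2\theta}\tau\|L^{-1}u\|_k\le\|u\|_k.\label{basic2}
\end{gather}
A function on $\T$ inside a discrete norm stands for its grid values. The next lemma collects standard facts, proved in Appendix A.

\begin{lemma}\label{lem:calc}
Let $k\ge2$. The following hold with constants independent of $h$.
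\begin{itemize}
\item[(a)] $\|w\|_k\le C\|w\|_{H^k}$ and $\|w\|_1\le C(\|w\|_{H^1}+h\|w\|_{H^2})$.
\item[(b)] $\|u\|_\infty\le C\|u\|_2$ and $\|uv\|_k\le C\|u\|_k\|v\|_k$.
\item[(c)] Let $G$ be smooth near a compact convex set that contains the values of $u$ and $v$, which may be vectors. If $\|u\|_k$ and $\|v\|_k$ are bounded, then $\|G(u)\|_k\le C$ and $\|G(u)-G(v)\|_k\le C\|u-v\|_k$.
\item[(d)] $\|\nh\cdot(\Ah a\nh w)-\nabla\cdot(a\nabla w)\|_1\le Ch^2\|a\|_{H^5}\|w\|_{H^5}$.
\end{itemize}
\end{lemma}

Both schemes advance the chemical by the Crank--Nicolson equation
\begin{equation}\label{CN}
\theta\Dt\phi^n+\Lambda\bar\phi^n=\chi\bar\rho^n .
\end{equation}
It is equivalent to
\begin{equation}\label{flat}
\bar\phi^n=\phi^\flat+\frac\chi2L^{-1}\delta\rho^n,\qquad \phi^\flat:=L^{-1}\Big(\frac{2\theta}\tau\phi^n+\chi\rho^n\Big).
\end{equation}

\subsection{The modified Crank--Nicolson scheme}
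\emph{Scheme I} consists of \eqref{CN} and
\begin{equation}\label{SI}
\Dt\rho^n=\nh\cdot(\Ah m^n\nh v^n),\qquad v^n=\gamma S(\rho^{n+1},\rho^n)-\chi\bar\phi^n+s_n\delta\rho^n,
\end{equation}
where
\[
S(a,b)=f'(a)-\tfrac12f''(a)(a-b)+\tfrac16f'''(a)(a-b)^2,\qquad m^n=\eta_\tau\big(\tfrac32\rho^n-\tfrac12\rho^{n-1}\big).
\]
In cases (i) and (ii), $\eta_\tau(z)=\eta(\sqrt{z^2+\tau^8})$. In case (iii) the extrapolated density can exceed $M$, so we take $\eta_\tau(z)=\sqrt{\eta(z)^2+\tau^8}$. Thus $\eta_\tau$ is smooth and positive on $\R$, and $\eta_\tau-\eta=O(\tau^8)$ with all derivatives on compact subsets of $\I$.

The stabilization coefficient is one of
\begin{align}
s_n&=\frac{\chi^2\tau}{4\theta}\qquad(\theta>0),\label{sa}\\
s_n&=\frac{\chi^2}{2\alpha}(1-\vartheta_n),\qquad \vartheta_n=\min\Big\{1,\frac{2\mu}{\chi^2\tau\|m^n\|_\infty}\Big\}\qquad(\theta\ge0).\label{sb}
\end{align}
The choice \eqref{sa} gives the scheme of \cite{DWZ}. It puts a term of size $\tau^2/\theta$ in the truncation error. The new choice \eqref{sb} vanishes when $\tau\|m^n\|_\infty$ is small.

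\subsection{The exponential scheme}
Let $\eta(\rho)=\rho$ and $\Be(z)=z/(e^z-1)$. For a potential $\psi$, the Scharfetter--Gummel operator is
\begin{equation}\label{SGop}
B(\psi)u=\nh\cdot J,\qquad J=\frac\gamma h\big(\Be(z)u_+-\Be(-z)u_-\big),\qquad z=\frac\chi\gamma(\psi_+-\psi_-).
\end{equation}
\emph{Scheme II} computes a predicted increment $p$ and a corrected increment $w$:
\begin{equation}\label{SII}
p=e^{\tau B(\phi^\flat)}\rho^n-\rho^n,\qquad \psi=\phi^\flat+\frac\chi2L^{-1}p,\qquad w=e^{\tau B(\psi)}\rho^n-\rho^n .
\end{equation}
It sets $\rho^{n+1}=\rho^n+w$ and obtains $\phi^{n+1}$ from \eqref{flat}. If this would increase the discrete energy
\[
F_h(\rho,\phi)=\gamma\ip{f(\rho)}1-\chi\ip\rho\phi+\tfrac12\|\phi\|_1^2\qquad(0\ln0=0),
\]
then it sets $\rho^{n+1}=\rho^n+p$ instead, again with \eqref{flat}. We will show that this safeguard is inactive on fine grids. A step consists of two matrix exponentials acting on a vector and a few constant-coefficient solves. No nonlinear equation has to be solved.

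\section{Structure-preserving properties}
Write $F_h^n=F_h(\rho^n,\phi^n)$. Testing \eqref{CN} with $\delta\phi^n$ gives, for either scheme,
\begin{equation}\label{Eid}
F_h^{n+1}-F_h^n=\gamma\ip{f(\rho^{n+1})-f(\rho^n)}1-\chi\ip{\delta\rho^n}{\bar\phi^n}-\theta\tau\|\Dt\phi^n\|_0^2 .
\end{equation}
For the choice \eqref{sa} the next theorem is due to \cite{DWZ}. We follow their convexity argument and include \eqref{sb}.

\begin{theorem}\label{th:structI}
Let $\rho^n$ take values in $\I$. For all $\tau,h>0$, a step of Scheme I has exactly one solution with $\rho^{n+1}$ in $\I$. It conserves mass, and $F_h^{n+1}\le F_h^n$.
\end{theorem}

\begin{proof}
By \eqref{SI}, $w=\delta\rho^n$ has mean zero. Let $\mathcal L=-\nh\cdot(\Ah m^n\nh\,\cdot\,)$, and for mean-zero $w$ put
\begin{equation}\label{Q}
Q(w)=\tau^{-1}\ip w{\mathcal L^{-1}w}+s_n\|w\|_0^2-\tfrac{\chi^2}2\ip w{L^{-1}w}.
\end{equation}
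We claim that $Q\ge0$. For \eqref{sa} this follows from $L\ge2\theta/\tau$. For \eqref{sb}, use $\mathcal L\le-\|m^n\|_\infty\Delta_h$ and $L\ge\Lambda$. For each eigenvalue $\zeta>0$ of $-\Delta_h$,
\[
\frac1{\tau\|m^n\|_\infty\zeta}+s_n\ge\frac{\chi^2}2\Big(\frac{\vartheta_n}{\mu\zeta}+\frac{1-\vartheta_n}\alpha\Big)\ge\frac{\chi^2}{2(\alpha+\mu\zeta)},
\]
which proves the claim.

In case (i), $S$ equals
\[
S_0(a,b)=\ln a+\frac{5b}{6a}-\frac{b^2}{6a^2}-\frac23,\qquad\text{with}\quad\partial_aS_0=\frac{6a^2-5ab+2b^2}{6a^3}>0 .
\]
In case (ii), $S=S_0+\kappa(a+b)/2$. In case (iii), $S=S_0(a,b)-S_0(M-a,M-b)$ up to a constant. So a primitive $H(\cdot,b)$ of $S(\cdot,b)$ is strictly convex and tends to $+\infty$ at each finite endpoint of $\I$.

By \eqref{flat}, the step is the Euler--Lagrange equation of
\[
\tfrac12Q(w)+\gamma\ip{H(\rho^n+w,\rho^n)}1-\chi\ip{\phi^\flat}w
\]
on the bounded convex set of mean-zero $w$ with $\rho^n+w$ in $\I$. This functional is strictly convex and tends to $+\infty$ at the boundary, so it has exactly one critical point.

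Finally, $f''''>0$ gives $f(a)-f(b)\le S(a,b)(a-b)$. Hence \eqref{Eid} and \eqref{SI} yield
\[
F_h^{n+1}-F_h^n\le\ip{\delta\rho^n}{v^n}=-\tau\ip{\Ah m^n\nh v^n}{\nh v^n}\le0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{th:structII}
Let $\rho^n\ge0$ and $\rho^n\not\equiv0$. For all $\tau,h>0$ and $\theta\ge0$, Scheme II conserves mass and gives $\rho^{n+1}>0$ and $F_h^{n+1}\le F_h^n$.
\end{theorem}

\begin{proof}
Let $\psi$ be any potential and $u(t)=e^{tB(\psi)}\rho^n$. The matrix $B(\psi)$ is irreducible, with nonnegative off-diagonal entries and zero column sums. Thus $u$ has constant mass and $u(t)>0$ for $t>0$.

On a face put $a=\Be(z)u_+$ and $b=\Be(-z)u_-$. Since $\Be(z)/\Be(-z)=e^{-z}$,
\[
J=\frac\gamma h(a-b),\qquad \nh(\gamma\ln u-\chi\psi)=\frac\gamma h(\ln a-\ln b).
\]
Summation by parts and $(a-b)(\ln a-\ln b)\ge(a-b)^2/\max(a,b)$ give
\begin{equation}\label{diss}
\mathcal D:=F_h(\rho^n,\psi)-F_h(u(\tau),\psi)\ge\int_0^\tau\Big\langle\frac{J}{\max(a,b)},J\Big\rangle dt\ge0 .
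\end{equation}
If $\rho^{n+1}=u(\tau)$, then \eqref{Eid} becomes
\begin{equation}\label{EII}
F_h^{n+1}-F_h^n=-\mathcal D-\chi\ip{\bar\phi^n-\psi}{\delta\rho^n}-\theta\tau\|\Dt\phi^n\|_0^2 .
\end{equation}
For the predictor the potential is $\phi^\flat$. By \eqref{flat}, the middle term is then $-\frac{\chi^2}2\ip{L^{-1}p}p\le0$. So the predictor never increases $F_h$, and the corrector is used only when it does not.
\end{proof}

\section{Convergence analysis}
Let $(\rho_e,\phi_e)$ solve \eqref{PKS} and satisfy
\begin{equation}\label{reg}
\|\rho_e\|_{H^6(\Omega\times(0,T))}+\|\phi_e\|_{H^6(\Omega\times(0,T))}\le K .
\end{equation}
The regularity class of \cite{DWZ} lies in $H^6(0,T;L^2)\cap L^2(0,T;H^6)$, so it implies \eqref{reg}. Let $P^n$ and $\Phi^n$ be the grid values of $\rho_e(t_n)$ and $\phi_e(t_n)$, and put $P^{-1}=P^0-\tau\partial_t\rho_e(0)$. Set
\[
e^n=\rho^n-P^n,\qquad \ve^n=\phi^n-\Phi^n,\qquad \nu=\tau^2+h^2,\qquad \omega=\tau+h,\qquad N_T=\lfloor T/\tau\rfloor .
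\]
The starting values are assumed to satisfy
\begin{equation}\label{start}
\|e^{-1}\|_2+\|e^0\|_2+\|\ve^0\|_3\le K\nu,
\end{equation}
with $e^{-1}=0$ for Scheme II. One may take $P^{-1},P^0,\Phi^0$ themselves, since \eqref{PKS} expresses $\partial_t\rho_e(0)$ in terms of the data. The estimate to be proved is
\begin{equation}\label{main}
\max_{0\le n\le N_T}\big(\|e^n\|_2+\|\ve^n\|_3\big)+\Big(\tau\sum_{n=0}^{N_T-1}\|\Dt e^n\|_1^2\Big)^{1/2}\le C(\tau^2+h^2).
\end{equation}
It controls every norm in \cite[Theorem 5.1]{DWZ}, and also the maximum norms of $e^n$, $\ve^n$ and $\nh\ve^n$.

\begin{theorem}\label{th:I}
Consider any of the mobilities (i)--(iii). Assume \eqref{reg} and \eqref{start}, and let $\rho_e$ take values in a compact interval $\I_0\subset\I$. There are $\omega_0,C>0$ such that Scheme I satisfies \eqref{main} whenever $\tau+h\le\omega_0$. With the choice \eqref{sb}, these constants depend only on $K,T,\Omega,\gamma,\chi,\mu,\alpha,\theta_*,\eta$ and $\I_0$. With \eqref{sa}, they also depend on a positive lower bound for $\theta$.
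\end{theorem}

\begin{theorem}\label{th:II}
Let $\eta(\rho)=\rho$. Assume \eqref{reg} and \eqref{start}, with $\rho^0\ge0$ and $\rho^0\not\equiv0$. There are $\omega_0,C>0$, depending only on $K,T,\Omega,\gamma,\chi,\mu,\alpha,\theta_*$, such that whenever $\tau+h\le\omega_0$, Scheme II accepts the corrector at every step and satisfies \eqref{main}.
\end{theorem}

Uniformity in $\theta$ refers to families of solutions that obey \eqref{reg} with the same $K$, so initial layers are excluded. Below, $c$ and $C$ are positive constants with the dependence just stated, and
\[
E_n=\|e^{n+1}\|_2+\|e^n\|_2+\|e^{n-1}\|_2 .
\]

\subsection{Consistency analysis}
We first check that reflection preserves regularity. On a face $x_1=\mathrm{const}$ of $\Omega$, apply $\partial_1$ to the second equation of \eqref{PKS} and then to the first. This gives $\partial_1^3\phi_e=0$ and then $\partial_1^3\rho_e=0$, because every other term contains an odd normal derivative already known to vanish. Applying $\partial_1^3$ in the same order gives $\partial_1^5\phi_e=\partial_1^5\rho_e=0$. Hence the even extensions lie in $H^6(\T\times(0,T))$. In particular, with norms at most $CK$,
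\begin{equation}\label{reg2}
\rho_e,\phi_e\in\bigcap_{j=0}^3C^j([0,T];H^{5-j}(\T)),\qquad \partial_t\phi_e\in L^2(0,T;H^5(\T)).
\end{equation}

Averaging the second equation of \eqref{PKS} over $t_n$ and $t_{n+1}$ gives
\begin{equation}\label{cphi}
\theta\Dt\Phi^n+\Lambda\bar\Phi^n=\chi\bar P^n+\theta r^n+\bar q^n,
\end{equation}
where $r^n=\Dt\Phi^n-\frac12(\partial_t\phi_e(t_n)+\partial_t\phi_e(t_{n+1}))$ and $q^n=\mu(\Delta-\Delta_h)\phi_e(t_n)$. By \eqref{reg2} and Lemma~\ref{lem:calc},
\begin{equation}\label{rq}
\|r^n\|_2\le C\tau^2,\qquad \|q^n\|_1\le Ch^2,\qquad \tau\sum_n\|\Dt q^n\|_1^2\le Ch^4 .
\end{equation}

For Scheme I we first analyze the coefficient $s_n=\sigma\tau$. We take $\sigma=\chi^2/(4\theta)$ for \eqref{sa} and $\sigma=0$ for \eqref{sb}; the latter is justified in Section~\ref{s:rec}. Define
\begin{gather*}
W(a,b)=\gamma S(a,b)+\sigma\tau(a-b),\qquad V^n=W(P^{n+1},P^n)-\chi\bar\Phi^n,\\
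\hat m^n=\eta_\tau\big(\tfrac32P^n-\tfrac12P^{n-1}\big),\qquad R^n=\Dt P^n-\nh\cdot(\Ah\hat m^n\nh V^n).
\end{gather*}

\begin{lemma}\label{lem:R}
Under the hypotheses of Theorem~\ref{th:I}, $\|V^n\|_3\le C$ and $\|R^n\|_1\le C\nu$ for small $\tau$.
\end{lemma}

\begin{proof}
We have $S(a,a)=f'(a)$ and $\partial_aS=\partial_bS=f''/2$ on the diagonal. Hence $S(a,b)=f'(\frac{a+b}2)+(a-b)^2G(a,b)$ with $G$ smooth on $\I^2$. Taylor expansion at $t_{n+1/2}$, with \eqref{reg2} and Lemma~\ref{lem:calc}, gives
\[
\|V^n-(\gamma f'(\rho_e)-\chi\phi_e)\|_3+\|\hat m^n-\eta(\rho_e)\|_2+\|\Dt P^n-\partial_t\rho_e\|_2\le C\tau^2,
\]
where the exact solution is evaluated at $t_{n+1/2}$. Now apply Lemma~\ref{lem:calc}(d) with $a=\eta(\rho_e)$ and $w=\gamma f'(\rho_e)-\chi\phi_e$.
\end{proof}

\subsection{An error estimate for the chemical signal}
The next proposition reduces both theorems to one inequality for the density. The parameter $\lambda$ is needed in Section~\ref{s:rec}. The schemes themselves correspond to $\lambda=1$.

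\begin{proposition}\label{prop:close}
Let $0\le\lambda\le1$ and $j\le N_T$, and assume \eqref{start}. Suppose that for $0\le n<j$,
\begin{gather}
\theta\Dt\ve^n+\Lambda\bar\ve^n=\chi\bar e^n-\lambda(\theta r^n+\bar q^n),\label{eeps}\\
\Dt\|e^n\|_2^2+c\|\Dt e^n\|_1^2\le C\big(E_n^2+\|\bar\ve^n\|_3^2+d_n^2\big),\label{key}
\end{gather}
where $\tau\sum_{n<j}d_n^2\le C\nu^2$. Then, for small $\tau$, \eqref{main} holds with $j$ in place of $N_T$. The constants do not depend on $j$, $\lambda$ or $\theta$.
\end{proposition}

\begin{proof}
Put $g^n=\chi e^n-\lambda q^n$, so that the right side of \eqref{eeps} is $\bar g^n-\lambda\theta r^n$. Test \eqref{eeps} with $\Lambda^2\bar\ve^n$ and sum. For $i\le j$ we get
\begin{equation}\label{epsbar}
\tau\sum_{n<i}\|\bar\ve^n\|_3^2\le\theta\|\ve^0\|_2^2+\tau\sum_{n<i}\|\bar g^n-\lambda\theta r^n\|_1^2\le C\nu^2+C\tau\sum_{n<i}E_n^2 .
\end{equation}
Insert this in the sum of \eqref{key} and apply the discrete Gronwall inequality. This gives the bounds for $e$ in \eqref{main}, and then $\tau\sum_{n<j}\|\bar\ve^n\|_3^2\le C\nu^2$.

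Next test \eqref{eeps} with $\Lambda^2\Dt\ve^n$, and use $\ip{\bar g^n}{\Dt\ve^n}_2=\Dt\ip{g^n}{\ve^n}_2-\ip{\Dt g^n}{\bar\ve^n}_2$. The term $\theta\|\Dt\ve^n\|_2^2$ absorbs the contribution of $r^n$, leaving
\[
\tfrac12\Dt\|\ve^n\|_3^2\le\Dt\ip{g^n}{\ve^n}_2+\|\Dt g^n\|_1\|\bar\ve^n\|_3+\tfrac\theta4\|r^n\|_2^2 .
\]
By \eqref{rq} and the bounds for $e$, we have $\|g^n\|_1^2+\tau\sum_n\|\Dt g^n\|_1^2\le C\nu^2$. Summing over $n<i$ gives $\|\ve^i\|_3^2\le C\nu\|\ve^i\|_3+C\nu^2$. Hence $\|\ve^i\|_3\le C\nu$.
\end{proof}

\subsection{An error estimate for Scheme I}
For $\lambda\in[0,1]$, let $(\mathrm I_\lambda)$ denote Scheme I with $s_n=\sigma\tau$, modified as follows. Add $(1-\lambda)R^n$ to the right side of the density equation in \eqref{SI}, add $(1-\lambda)(\theta r^n+\bar q^n)$ to the right side of \eqref{CN}, and multiply the starting errors by $\lambda$. Then $(P^n,\Phi^n)$ solves $(\mathrm I_0)$, while $(\mathrm I_1)$ is the unmodified scheme.

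\begin{proposition}\label{prop:I}
Let $\omega$ be small. If a solution of $(\mathrm I_\lambda)$ satisfies the a-priori assumption
\begin{equation}\label{apriori}
\|e^n\|_2\le\omega\qquad(-1\le n\le N_T),
\end{equation}
then it satisfies \eqref{main}, uniformly in $\lambda$.
\end{proposition}

\begin{proof}
By \eqref{apriori}, all densities and extrapolated densities lie in a fixed compact subinterval of $\I$, so Lemma~\ref{lem:calc}(c) applies. The error equations are \eqref{eeps} and
\begin{equation}\label{eI}
\Dt e^n=\nh\cdot\big(\Ah m^n\nh(y-\chi\bar\ve^n)+\Ah(m^n-\hat m^n)\nh V^n\big)-\lambda R^n,
\end{equation}
where $y=W(\rho^{n+1},\rho^n)-W(P^{n+1},P^n)$.

\emph{The test function.} Write $y=b_1e^{n+1}+b_2e^n$ with
\[
b_i=\int_0^1\partial_iW(P^{n+1}+se^{n+1},P^n+se^n)\,ds .
\]
Put $a=\gamma f''(\bar P^n)$, so that $\|a\|_3+\|1/a\|_3\le C$. The arguments of $\partial_iW$ are within $C\omega$ of $(\bar P^n,\bar P^n)$ in $\|\cdot\|_2$. At that point $\partial_iW=a/2\pm\sigma\tau$. Hence $\|b_i-a/2\|_2\le C\omega$, and
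\begin{equation}\label{u}
u:=y/a=\bar e^n+z,\qquad \|z\|_2\le C\omega E_n,\qquad \|u\|_2\le CE_n .
\end{equation}

\emph{The principal part.} We have $\nh y=\Ah a\nh u+\Ah u\nh a$. Moreover,
\[
\eta(\bar P^n)\,a=\gamma,\qquad \|m^n-\eta(\bar P^n)\|_2\le C\omega,\qquad \|m^n-\hat m^n\|_2\le CE_n .
\]
The identity $\Ah(gg')=\Ah g\,\Ah g'+\frac{h^2}4\nh g\nh g'$ on each face then gives $\|\Ah m^n\Ah a-\gamma\|_2\le C\omega$. By Lemmas~\ref{lem:calc}(b) and~\ref{lem:R}, equation \eqref{eI} takes the form
\begin{equation}\label{eI2}
\Dt e^n=\gamma\Delta_hu+\mathcal G,\qquad \|\mathcal G\|_1\le C(\omega\|u\|_3+X),\qquad X:=E_n+\|\bar\ve^n\|_3+\nu .
\end{equation}
In particular,
\begin{equation}\label{De}
\|\Dt e^n\|_1\le C(\|u\|_3+X).
\end{equation}

\emph{The energy estimate.} Test \eqref{eI2} with $\Lambda^2u$ and use \eqref{basic2} and \eqref{u}:
\[
\frac12\Dt\|e^n\|_2^2+\frac\gamma\mu\|u\|_3^2\le CE_n^2+\|\mathcal G\|_1\|u\|_3+C\omega\|\Dt e^n\|_2E_n .
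\]
In the last term, the two summands of $\omega=\tau+h$ are treated separately:
\begin{equation}\label{trick}
\omega\|\Dt e^n\|_2=\|\delta e^n\|_2+h\|\Dt e^n\|_2\le E_n+C\|\Dt e^n\|_1\le C(\|u\|_3+X).
\end{equation}
This uses no relation between $\tau$ and $h$. For small $\omega$, Young's inequality now gives
\[
\Dt\|e^n\|_2^2+\frac\gamma\mu\|u\|_3^2\le CX^2 .
\]
Together with \eqref{De}, this is \eqref{key} with $d_n=\nu$. Proposition~\ref{prop:close} completes the proof.
\end{proof}

\subsection{Recovery of the a-priori assumption}\label{s:rec}
We now prove Theorem~\ref{th:I}. Take $\omega_0$ so small that the bounds in \eqref{start} and Proposition~\ref{prop:I} are less than $\omega$. This is possible because $\nu\le\omega^2$. Under \eqref{apriori} we have $\|m^n\|_\infty\le C$, so for small $\omega_0$ formula \eqref{sb} gives $s_n=0$. Thus, for either choice, $\sigma\tau$ is the prescribed coefficient and the form \eqref{Q} is nonnegative.

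Fix $\tau$ and $h$. Let $\Sigma$ be the set of $\lambda\in[0,1]$ for which $(\mathrm I_\lambda)$ has a solution satisfying \eqref{apriori}. It contains $0$. It is closed, because \eqref{apriori} confines the densities to a compact subset of the admissible set, and $\phi$ depends continuously on the densities and on $\lambda$.

To see that $\Sigma$ is open, eliminate $\phi$ and consider the Jacobian with respect to $(\rho^1,\dots,\rho^{N_T})$. It is block lower triangular. A vector $w$ in the kernel of a diagonal block satisfies
\[
w=\tau\nh\cdot\Big(\Ah m^n\nh\big(\gamma\,\partial_aS\,w+\sigma\tau w-\tfrac{\chi^2}2L^{-1}w\big)\Big).
\]
So $w$ has mean zero and $Q(w)+\gamma\ip{\partial_aS\,w}w=0$, which forces $w=0$. The implicit function theorem continues the solution to nearby $\lambda$. By Proposition~\ref{prop:I} the inequalities \eqref{apriori} are strict, so they persist.

Hence $1\in\Sigma$. The corresponding solution satisfies \eqref{main}, and by Theorem~\ref{th:structI} it is the solution of Scheme I. This proves Theorem~\ref{th:I}. \qed

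\subsection{An error estimate for Scheme II}
The operator $B(\psi)$ is linear in the density, so its estimates involve no lower bound on the density. The following lemma is proved in Appendix B.

\begin{lemma}\label{lem:B}
Let $\|\psi\|_3,\|\psi'\|_3\le K'$. With constants depending on $K'$, we have $\|B(\psi)u\|_1\le C\|u\|_3$ and
\begin{align}
\|(B(\psi)-B(\psi'))u\|_k&\le C\|u\|_2\|\psi-\psi'\|_{k+2},&&k=\pm1,\label{B1}\\
\ip{B(\psi)u}u_k&\le-c\|u\|_{k+1}^2+C\|u\|_k^2,&&k=-1,1,2,\label{B2}\\
\|B(\psi)u-\gamma\Delta_hu+\chi\nh\cdot(\Ah u\nh\psi)\|_1&\le Ch^2\|u\|_3 .\label{B3}
\end{align}
In particular, $\|e^{tB(\psi)}u\|_k\le e^{Ct}\|u\|_k$ for $t\ge0$ and $k=-1,1,2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:II}]
We argue by induction. Suppose that $\|e^i\|_2,\|\ve^i\|_3\le1$ for $i\le n$. The constants below depend on this bound but not on $n$. By \eqref{basic2},
\[
\|\phi^\flat\|_3\le\|\phi^n\|_3+\chi\|\rho^n\|_1\le C .
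\]
Lemma~\ref{lem:B} gives $\|p\|_2\le C$, and so $\|\psi\|_3\le C$. Therefore $u(t)=e^{(t-t_n)B(\psi)}\rho^n$ satisfies $\|u(t)\|_2\le C$ on $[t_n,t_{n+1}]$.

\emph{Step 1: the corrector is accepted.} Duhamel's formula reads
\[
w-p=\int_0^\tau e^{(\tau-t)B(\psi)}\big(B(\psi)-B(\phi^\flat)\big)e^{tB(\phi^\flat)}\rho^n\,dt .
\]
For $k=\pm1$, \eqref{B1} and \eqref{basic2} give $\|w-p\|_k\le C\tau\|L^{-1}p\|_{k+2}\le C\tau\|p\|_k$. For small $\tau$ it follows that
\begin{equation}\label{wp}
\|w-p\|_k\le C\tau\|w\|_k,\qquad k=\pm1 .
\end{equation}
In \eqref{diss} we have $\max(a,b)\le C$. Since $w=\int\nh\cdot J\,dt$, we obtain
\[
\|w\|_{-1}^2\le C\tau\int\|J\|_0^2\,dt\le C\tau\mathcal D .
\]
For the corrector, \eqref{flat} gives $\bar\phi^n-\psi=\frac\chi2L^{-1}(w-p)$. Hence by \eqref{EII} and \eqref{wp},
\[
F_h^{n+1}-F_h^n\le-\frac c\tau\|w\|_{-1}^2+\frac{\chi^2}2\|w-p\|_{-1}\|w\|_{-1}\le\Big(C\tau-\frac c\tau\Big)\|w\|_{-1}^2\le0 .
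\]
So $\delta\rho^n=w$, and $\|w\|_1\le C(\tau+E_n)$. The case $k=1$ of \eqref{wp} now yields
\begin{equation}\label{psi}
\|\psi-\bar\Phi^n\|_3\le\|\bar\ve^n\|_3+\tfrac\chi2\|w-p\|_1\le\|\bar\ve^n\|_3+C(\tau^2+E_n).
\end{equation}

\emph{Step 2: consistency.} Freezing the potential causes a first-order defect that is odd about $t_{n+1/2}$. We cancel it by a correction that vanishes at both ends of the step. On $[t_n,t_{n+1}]$ let
\[
U(t)=\rho_e(t)+\tfrac12(t-t_n)(t-t_{n+1})\Gamma^n,\qquad \Gamma^n=\chi\nh\cdot(\Ah P^n\nh\Dt\Phi^n).
\]
By \eqref{reg2} and Lemma~\ref{lem:calc}, $\|\Gamma^n\|_2\le C$ and $\|\Gamma^n\|_3\le C\|\Dt\Phi^n\|_5$. Thus $\|U\|_2\le C$ and $\tau\sum_n\|\Gamma^n\|_3^2\le C$.

We also have $\phi_e(t)-\bar\Phi^n=(t-t_{n+1/2})\Dt\Phi^n+O(\tau^2)$ in $\|\cdot\|_3$, and $\rho_e(t)=P^n+O(\tau)$ in $\|\cdot\|_2$. Using \eqref{PKS}, Lemma~\ref{lem:calc}(d) and \eqref{B3}, we find in $\|\cdot\|_1$ that
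\begin{align*}
\partial_t\rho_e-B(\bar\Phi^n)\rho_e&=-\chi\nh\cdot\big(\Ah\rho_e\nh(\phi_e-\bar\Phi^n)\big)+O(h^2)\\
&=-(t-t_{n+1/2})\Gamma^n+O(\nu).
\end{align*}
The time derivative of the correction is $(t-t_{n+1/2})\Gamma^n$. So $\mathcal R=U'-B(\bar\Phi^n)U$ satisfies
\[
\|\mathcal R(t)\|_1\le Cd_n,\qquad d_n:=\nu(1+\|\Gamma^n\|_3),\qquad \tau\sum_nd_n^2\le C\nu^2 .
\]

\emph{Step 3: stability.} The difference $\xi=u-U$ equals $e^n$ at $t_n$ and $e^{n+1}$ at $t_{n+1}$. It solves
\[
\xi'=B(\psi)\xi+\big(B(\psi)-B(\bar\Phi^n)\big)U-\mathcal R .
\]
By \eqref{B1} and \eqref{psi}, the last two terms are bounded in $\|\cdot\|_1$ by $CX$, where $X=E_n+\|\bar\ve^n\|_3+d_n$. Hence $\|\xi'\|_1\le C(\|\xi\|_3+X)$. Testing with $\Lambda^2\xi$ and using \eqref{B2}, we get
\[
\frac d{dt}\|\xi\|_2^2+c\|\xi'\|_1^2\le C\|\xi\|_2^2+CX^2 .
\]
Gronwall's inequality on $[t_n,t_{n+1}]$, together with $\tau\|\Dt e^n\|_1^2\le\int\|\xi'\|_1^2dt$, gives \eqref{key}.

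Thus \eqref{key} holds at all steps up to $n$. Equation \eqref{eeps} with $\lambda=1$ follows from \eqref{CN} and \eqref{cphi}. Proposition~\ref{prop:close} gives $\|e^{n+1}\|_2+\|\ve^{n+1}\|_3\le C\nu$, which is at most $1$ for small $\omega_0$. This closes the induction and proves \eqref{main}.
\end{proof}

\begin{remark}
For fixed $\theta>0$ the corrector and the safeguard can be omitted. The predictor alone is linear, decoupled, positive and dissipative, by the proof of Theorem~\ref{th:structII}. Its potential $\phi^\flat$ satisfies, by \eqref{flat} and \eqref{basic2},
\[
\|\bar\phi^n-\phi^\flat\|_3=\tfrac\chi2\|L^{-1}(\delta P^n+\delta e^n)\|_3\le C(\tau^2/\theta+E_n).
\]
This replaces \eqref{psi}, and Steps 2 and 3 give \eqref{main} with constants depending on $\theta$.
\end{remark}

\section{Order reduction at vacuum}
The separation hypothesis in Theorem~\ref{th:I} cannot be removed. Take $\eta(\rho)=\rho$, $\gamma=\chi=\mu=\alpha=\theta=1$, $\Omega=(0,\pi)^d$, and
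\begin{equation}\label{data}
\rho_e(x,0)=1-\cos x_1,\qquad \phi_e(x,0)=0 .
\end{equation}
The data are smooth on $\T$, so the solution is smooth on $\T\times[0,T]$ for some $T>0$. The density is positive at every cell center, so Scheme I is well defined. To exclude any effect of the starting procedure, we give it the exact values at both $t_0$ and $t_1$. For a separated solution this start would satisfy \eqref{start}, with $t_1$ as the initial time.

\begin{theorem}\label{th:vac}
Run Scheme I in this way for \eqref{data}, with either stabilization. Let $\tau\to0$ and $h^2/\tau\to0$, for instance $\tau=h$. Then the error $e^2$ at time $t_2$ satisfies
\[
\liminf\tau^{-5/4}\|e^2\|_0>0,\qquad \liminf\tau^{-1}\|e^2\|_\infty>0 .
\]
\end{theorem}

\begin{proof}
By uniqueness, everything depends only on $x=x_1$, so we may take $d=1$. Regard grid functions as piecewise constant, and put $x=\sqrt\tau\,y$. If either assertion fails, then along some sequence
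\begin{equation}\label{contra}
\|e^2\|_0\to0,\qquad e^2/\tau\to0\quad\text{in }L^2(0,2;dy).
\end{equation}
After passing to a subsequence, the second limit also holds almost everywhere.

We have $\partial_t\rho_e(0,0)=1$, and the mesh size in $y$ tends to zero. Taylor expansion gives, uniformly for $0\le y\le1$,
\[
P^j=\tau\big(\tfrac12y^2+j+o(1)\big)\quad(j=0,1,2),\qquad \Ah m^1=\tau\big(\tfrac12y^2+\tfrac32+o(1)\big).
\]
Sum \eqref{SI} with $n=1$ from the boundary, where the flux vanishes, to the face at $\sqrt\tau\,y$. By \eqref{contra},
\[
\Ah m^1\nh v^1=\int_0^{\sqrt\tau y}\frac{\delta P^1+e^2}\tau\,dx=\sqrt\tau\,(y+o(1)).
\]
Divide by $\Ah m^1$ and sum once more. Uniformly on $[0,1]$ we obtain
\begin{equation}\label{v1}
v^1=\ln\big(\tfrac12y^2+\tfrac32\big)+C_\tau+o(1),
\end{equation}
where $C_\tau$ does not depend on $y$.

We now evaluate $v^1$ from its definition. Since $\bar\phi^1=L^{-1}(2\Phi^1/\tau+\bar P^1+e^2/2)$, \eqref{basic2} gives $\|\bar\phi^1\|_\infty\le C(\tau+\|e^2\|_0)\to0$. Also $s_1\le C\tau$ and $S(\tau a,\tau b)=\ln\tau+S(a,b)$. Hence, for almost every $y\in[0,1]$,
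\[
v^1=\ln\tau+S\big(\tfrac12y^2+2,\tfrac12y^2+1\big)+o(1).
\]
Comparison with \eqref{v1} shows that
\[
Z(r)=S(r+2,r+1)-\ln\big(r+\tfrac32\big)
\]
is constant on $[0,\frac12]$. By analyticity it is constant on $[0,\infty)$. But $Z(r)\to0$ as $r\to\infty$, whereas $Z(0)=\ln\frac43-\frac7{24}\ne0$. This is a contradiction.
\end{proof}

\begin{remark}
The proof is unchanged if $\tau^2$ is added to the initial density, so this regularization does not restore the rate. The theorem concerns the maximum of the error over all time steps, which is the quantity estimated in \cite{DWZ}. It makes no assertion about a fixed later time. For the same data, Scheme II has error $O(\tau^2+h^2)$ at every step, by Theorem~\ref{th:II}.
\end{remark}

\section{Conclusions}
Of the three conditions \eqref{old}, the mesh ratio condition is unnecessary for the modified Crank--Nicolson scheme. The restriction on $\theta$ disappears once the stabilization is chosen as in \eqref{sb}. Separation from vacuum cannot be dropped for that scheme. For the classical mobility, the exponential scheme removes all three conditions and keeps mass conservation, positivity and dissipation of the original energy.

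Some questions remain open. We have no vacuum-uniform estimate for the mobilities (ii) and (iii), where the equation with a frozen potential is nonlinear. The estimates concern smooth solutions and do not extend to a blowup time. The paper is purely analytical, and the computational costs of the two schemes have not been compared.

\appendix
\section{Proof of Lemma~\ref{lem:calc}}
On the resolved frequencies $|\xi_i|\le\pi/h$, the symbol of $\Lambda$ is comparable to $1+|\xi|^2$. So the part of $w$ with these frequencies has discrete norm at most $C\|w\|_{H^k}$ for every $k\ge0$. Let $w^{\rm hi}$ be the remainder. Its frequencies $\xi+2\pi\mathbf m/h$, $\mathbf m\ne0$, alias to $\xi$. For $j\ge2>d/2$ we have $\sum_{\mathbf m\ne0}|\xi+2\pi\mathbf m/h|^{-2j}\le Ch^{2j}$. The Cauchy--Schwarz inequality gives $\|w^{\rm hi}\|_0\le Ch^j\|w\|_{H^j}$, and then $\|w^{\rm hi}\|_k\le Ch^{j-k}\|w\|_{H^j}$ by \eqref{basic}. Taking $j=k$, or $(k,j)=(1,2)$, proves (a).

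A grid function $u$ has a real trigonometric interpolant $\mathcal Iu$ with $\|\mathcal Iu\|_{H^k}\le C\|u\|_k$. Extend $G$ to a smooth compactly supported function. Then $uv$ and $G(u)$ are the grid values of $\mathcal Iu\,\mathcal Iv$ and $G(\mathcal Iu)$. So (b) and (c) follow from (a) and the embedding, product and composition estimates in $H^k(\T)$.

For (d), let $D$ and $A$ be the centered difference and average in the direction $x_i$, acting on functions on $\T$. Their symbols give
\[
\|(D-\partial_i)g\|_{H^j}\le Ch^s\|g\|_{H^{j+1+s}},\qquad \|(A-1)g\|_{H^j}\le Ch^s\|g\|_{H^{j+s}}\qquad(0\le s\le2).
\]
The error in this direction is $D(Aa\,Dw-a\,\partial_iw)+(D-\partial_i)(a\,\partial_iw)$. For $j=1,2$, its $H^j$ norm is therefore at most $Ch^{3-j}\|a\|_{H^5}\|w\|_{H^5}$. The second inequality in (a) finishes the proof. \qed

\section{Proof of Lemma~\ref{lem:B}}
Let $z$ and $z'$ correspond to $\psi$ and $\psi'$ in \eqref{SGop}. Then $\|z\|_2+\|z'\|_2\le Ch$. The divided difference $\beta(z,z')=(\Be(z)-\Be(z'))/(z-z')$ is smooth on $\R^2$, and
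\[
(B(\psi)-B(\psi'))u=\nh\cdot\big(\mathfrak c\,\nh(\psi-\psi')\big),\qquad \mathfrak c=\chi\big(\beta(z,z')u_++\beta(-z,-z')u_-\big).
\]
By Lemma~\ref{lem:calc}, $\|\mathfrak c\|_\infty\le C\|\mathfrak c\|_2\le C\|u\|_2$ and $\|\mathfrak c\|_0\le C\|u\|_0$. The first bound proves \eqref{B1}.

Take $\psi'=0$. Since $B(0)=\gamma\Delta_h$ and $\|\nh\psi\|_\infty\le C$, the operator $\mathcal N=B(\psi)-\gamma\Delta_h$ satisfies
\[
\|\mathcal Nu\|_1\le C\|u\|_2,\qquad \|\mathcal Nu\|_{-1}\le C\|u\|_0 .
\]
This gives $\|B(\psi)u\|_1\le C\|u\|_3$. It also gives $|\ip{\mathcal Nu}u_k|\le C\|u\|_k\|u\|_{k+1}$ for $k=-1,1,2$. With \eqref{basic2} and Young's inequality, this proves \eqref{B2}.

Finally, $\Be(\pm z)=\frac z2\coth\frac z2\mp\frac z2$. So the expression inside the norm in \eqref{B3} equals
\[
\gamma\nh\cdot\Big(\big(\tfrac z2\coth\tfrac z2-1\big)\nh u\Big).
\]
The coefficient is $z^2$ times a smooth function of $z$, so its $\|\cdot\|_2$ norm is at most $Ch^2$. This proves \eqref{B3}. \qed

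\end{document}
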